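\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm, fullpage, mathtools, microtype, hyperref}
\usepackage[noabbrev, capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\AddToHook{env/lemma/begin}{\crefalias{theorem}{lemma}}
\AddToHook{env/proposition/begin}{\crefalias{theorem}{proposition}}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\intercal}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
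\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Unbalancing polynomially many unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\mu_d$ be the mean absolute value of a coordinate on the unit sphere of $\R^d$. We prove that when $2 \le d \le n \le d^K$, any $n$ unit vectors in $\R^d$ have a signed sum of norm at least $\mu_d n + c_K\sqrt{n}$, where $c_K > 0$ depends only on $K$. This is optimal up to the value of $c_K$, and the optimal second term becomes $o(\sqrt n)$ as soon as $n$ is superpolynomial in $d$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Dvoretzky's problem of balancing unit vectors by signs \cite{D63} has a natural opposite, in which the signs are chosen to make the sum long. The quantity to be determined is
\[
  C(\R^d, n) = \min_{v_1, \dots, v_n \in S^{d-1}} \ \max_{\eps \in \{\pm1\}^n} \norm{\eps_1 v_1 + \dots + \eps_n v_n}.
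\]
Because of the identity
\begin{equation} \label{eq:dual}
  \max_{\eps \in \{\pm1\}^n} \norm{\eps_1 v_1 + \dots + \eps_n v_n} = \max_{x \in S^{d-1}} \sum_i \abs{\ip{v_i, x}},
\end{equation}
it is also the $\ell_1$-polarization constant of the sphere, studied by Ambrus and Nietert \cite{AN19}, and the least circumradius of a zonotope $\sum_i [-v_i, v_i]$, studied by Jo\'os and L\'angi \cite{JL23}. See \cite{AG25} for other norms.

Exact values are known in the plane \cite{AN19}, and when $n$ is close to $d$. Pinasco \cite{P26} settled the case $n = d+1$. Independently, Jiang, Lim, and Parvatikar \cite{JLP26} proved that $C(\R^d,n) \ge \sqrt{2n-d}$ for $n \ge d$, with equality exactly when $n \le 3d/2$. They singled out the range $n > 3d/2$ as the main open question.

For large $n/d$, the basic lower bound comes from averaging. Let $\sigma$ be the uniform probability measure on $S^{d-1}$, and let
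\[
  \mu_d = \int \abs{\ip{v, e_1}} \dd\sigma(v) = \frac{\Gamma(d/2)}{\sqrt{\pi}\,\Gamma((d+1)/2)}, \quad\text{so that}\quad \sqrt{\frac{2}{\pi d}} \le \mu_d \le \frac{1}{\sqrt d}.
\]
Integrating over $x$ in \eqref{eq:dual} gives $C(\R^d,n) \ge \mu_d n$. Random vectors come within $O(\sqrt n)$ of this bound, a fact that underlies the construction of almost Euclidean subspaces of $\ell_1^n$ \cite{FLM77, G85}. The asymptotic problem is therefore to find the \emph{excess} $C(\R^d,n) - \mu_d n$, and in particular to decide whether structured configurations can do much better than random ones.

In a fixed dimension they can: Bourgain and Lindenstrauss \cite{BL93} constructed configurations with excess $O_d(n^{1/2 - 3/(2d-2)}\sqrt{\log n})$. In high dimensions, hyperplane rounding \cite{N98} yields $C(\R^d,n)^2 \ge \frac{2}{\pi}\frac{n^2}{d} + (1-\frac{2}{\pi})n$, but this accounts for an excess of order at most $\sqrt d$. The spherical harmonics method of Bourgain, Lindenstrauss, and Milman \cite{BLM89} bounds from below the oscillation of the sum in \eqref{eq:dual}, without saying on which side of the mean it occurs.

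We determine the order of the excess for all $n \ge d$ that are polynomial in $d$. The lower bound does not require the vectors to have equal lengths.

\begin{theorem} \label{thm:main}
  For every positive integer $K$, there exists $c_K > 0$ with the following property. If $2 \le d \le n \le d^K$, then for all $v_1, \dots, v_n \in \R^d$, there exists $\eps \in \{\pm1\}^n$ such that
  \[
    \norm{\eps_1 v_1 + \dots + \eps_n v_n} \ge \left(\mu_d + \frac{c_K}{\sqrt n}\right)\bigl(\norm{v_1} + \dots + \norm{v_n}\bigr).
  \]
\end{theorem}

In geometric terms, the circumradius of a zonotope with $n$ generators exceeds half its mean width by a factor of at least $1 + c_K\sqrt{d/n}$. The matching upper bound is the standard estimate for random vectors.

\begin{proposition} \label{prop:random}
  For all $d$ and $n$, we have $C(\R^d,n) \le \mu_d n + 2\sqrt n$.
\end{proposition}

Consequently,
\[
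  C(\R^d,n) = \mu_d n + \Theta_K(\sqrt n) \qquad\text{for } 2 \le d \le n \le d^K.
\]
Since $\mu_d - \sqrt{2/(\pi d)} = \Theta(d^{-3/2})$, the case $K = 3$ already gives an expansion with absolute constants that is valid for all $n \ge d \ge 2$:
\begin{equation} \label{eq:uniform}
  C(\R^d,n) = \sqrt{\frac{2}{\pi}}\,\frac{n}{\sqrt d} + \Theta\left(\sqrt n + \frac{n}{d^{3/2}}\right).
\end{equation}
Our last result shows that the polynomial range is precisely the range in which the excess has order $\sqrt n$.

\begin{theorem} \label{thm:converse}
  For every $\xi > 0$, there exists $K$ such that $C(\R^d,n) \le \mu_d n + \xi\sqrt n$ whenever $d \ge 2$ and $n \ge d^K$.
\end{theorem}

The argument in \cite{JLP26} rests on a random point with prescribed second moments, supplied by Ball and Prodromou \cite{BP09}. Ours rests on a random point with prescribed higher cumulants. For \emph{random} data, points that beat the Gaussian average are produced by the algorithms of Subag \cite{S21} and of Montanari and Zhou \cite{MZ24}, which motivated our approach. Here the vectors are arbitrary, and their low moments may be chosen to defeat any given perturbation.

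\Cref{sec:proof} reduces \cref{thm:main} to two propositions, which are proved in \cref{sec:cumulants,sec:tensor}. \Cref{sec:upper} contains the proofs of \cref{prop:random,thm:converse}, and \cref{sec:discussion} lists some open problems.

\section{The lower bound} \label{sec:proof}

The averaging bound evaluates the sum in \eqref{eq:dual} at a Gaussian vector. The plan is to perturb that vector so that its cumulants stay Gaussian up to a high order, except for one cumulant tensor that we align with $\sum_i v_i^{\otimes m}$. We first describe the tensors that can be used.

A \emph{tensor of order $m$} is an element of $(\R^d)^{\otimes m}$, and $\norm{T}$ denotes its Euclidean norm. We write $T[v^a]$ for the tensor of order $m - a$ obtained by contracting the first $a$ indices of $T$ with the vector $v$. For a nonempty proper subset $J$ of the indices, the \emph{flattening} $T_J$ is the matrix whose rows are labeled by the indices in $J$ and whose columns are labeled by the others. We call $T$ \emph{flat} if $\norm{T_J}_\op \le 1$ for every such $J$. This is the condition that governs noncommutative Khintchine inequalities of higher order \cite{HP93}.

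The flat tensors of order $m \ge 2$ form a compact convex set that is symmetric about the origin. It is preserved by permuting indices, and by applying $P^{\otimes m}$ for an orthogonal projection $P$. A flat tensor satisfies $\norm{T} \le \sqrt d$, and $\abs{T[v^m]} \le 1$ for unit vectors $v$.

A \emph{proper contraction} of two tensors pairs one or more indices of the first with indices of the second and sums over them, leaving at least one index of each tensor unpaired. The next lemma is in the spirit of \cite{MS12}.

\begin{lemma} \label{lem:contraction}
  A proper contraction of two flat tensors is flat.
\end{lemma}

\begin{proof}
  Let $U$ and $U'$ be the two tensors, and fix a flattening of their contraction. Split the unpaired indices of $U$ into row indices $J$ and column indices $L$, and those of $U'$ into $J'$ and $L'$. None of the sets $J \cup J'$, $L \cup L'$, $J \cup L$, $J' \cup L'$ is empty. Hence $J$ and $L'$ are both nonempty, or $J'$ and $L$ are. By symmetry, assume the former. Then the flattening is the product of $U_J$ and $(U'_{L'})^\T$, each tensored with an identity matrix, so its operator norm is at most $1$.
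\end{proof}

For a finite measure $\omega$ on the unit ball of $\R^d$, define
\[
  \gamma_m(\omega) = \max\left\{ \int T[v^m] \dd\omega(v) \colon T \text{ is flat of order } m \right\}.
\]
The maximum is attained at a symmetric tensor, and $\gamma_m$ is subadditive in $\omega$. If $U$ is flat of order greater than $p \ge 1$, then contracting $U$ with itself along all but its first $p$ indices and applying \cref{lem:contraction} gives
\begin{equation} \label{eq:square}
  \int \norm{U[v^p]}^2 \dd\omega(v) \le \gamma_{2p}(\omega).
\end{equation}

The first ingredient realizes any flat tensor as the first-order change in the function $v \mapsto \E\abs{\ip{v,Y}}$. It is essential that the constants do not depend on $d$, and that the error is measured by a tensor norm of high order $2p$.

\begin{proposition} \label{prop:cumulants}
  For every $p \ge 2$ and every even $m \ge 2p$, there exist constants $b \ne 0$, $B > 0$, and $\eta_0 > 0$ such that the following holds in every dimension $d$. For every symmetric flat tensor $T$ of order $m$ and every $\eta \in [-\eta_0, \eta_0]$, there is a random vector $Y$ with $\E\norm{Y}^2 = 2d$ such that every finite measure $\omega$ on $S^{d-1}$ satisfies
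  \[
    \int \abs*{\E\abs{\ip{v,Y}} - \frac{2}{\sqrt\pi} - b\eta\, T[v^m]} \dd\omega(v) \le B\eta^2 \gamma_{2p}(\omega).
  \]
\end{proposition}

The second ingredient says that a measure with $n$ atoms correlates with some flat tensor of high, but bounded, order.

\begin{proposition} \label{prop:tensor}
  For every even $m_0 \ge 6$, there exists $c > 0$ such that the following holds. Let $u_1, \dots, u_n$ lie in the unit ball of $\R^d$, let $\lambda_1, \dots, \lambda_n \ge 0$ have sum $n$, and let $\alpha \ge 1$. If
  \[
    \sum_i \lambda_i \norm{u_i}^2 \ge \frac n2 \quad\text{and}\quad \sum_i \lambda_i u_i u_i^\T \preceq \alpha I_d,
  \]
  then $\gamma_m(\sum_i \lambda_i \delta_{u_i}) \ge cn/\sqrt\alpha$ for some even $m$ with $m_0 \le m \le 12m_0$.
\end{proposition}

\begin{proof}[Proof of \cref{thm:main}]
  After scaling, we may write the given vectors as $\lambda_i v_i$, where the $v_i$ are unit vectors and the $\lambda_i \ge 0$ have sum $n$. Set
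  \[
    \nu = \sum_i \lambda_i \delta_{v_i} \quad\text{and}\quad \Delta = \max_{x \in S^{d-1}} \sum_i \lambda_i \abs{\ip{v_i,x}} - \mu_d n.
  \]
  By \eqref{eq:dual}, it suffices to show that $\Delta \ge c_K\sqrt n$. A polytope in dimension $d \ge 2$ is not a ball, so $\Delta > 0$. By compactness, we may therefore assume that $n$ is large in terms of $K$.

  Let $\alpha = 32n/d$, and let $P$ project onto the span of the eigenvectors of $\sum_i \lambda_i v_iv_i^\T$ with eigenvalue at most $\alpha$. Suppose first that $\sum_i \lambda_i \norm{Pv_i}^2 < n/2$. The kernel of $P$ then has dimension $q$ with $1 \le q \le n/\alpha = d/32$. Averaging over its unit sphere gives
  \[
    \mu_d n + \Delta \ge \mu_q \sum_i \lambda_i \norm{v_i - Pv_i} \ge \sqrt{\frac{64}{\pi d}} \cdot \frac n2 \ge \frac{2n}{\sqrt d},
  \]
  and so $\Delta \ge n/\sqrt d \ge \sqrt n$.

  Otherwise, \cref{prop:tensor} applies to $u_i = Pv_i$ with $m_0 = 4K+2$. Choose an even $m$ between $m_0$ and $12m_0$ that maximizes $\gamma_m(\nu)$, and let $T$ be a symmetric flat tensor attaining $\gamma_m(\nu)$. Since $P^{\otimes m}$ preserves flatness, we have $\gamma_m(\nu) \ge cn/\sqrt{\alpha} = c\sqrt{nd/32}$.

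  The uniform measure is negligible at these orders. For even $k$, the tensor $\int v^{\otimes k}\dd\sigma$ is a sum of $(k-1)!!$ permuted copies of $I_d^{\otimes k/2}$, divided by $d(d+2)\cdots(d+k-2)$. Its norm is thus at most $(k-1)!!\,d^{-k/4}$. For even $k \ge m_0$, it follows that
  \[
    \gamma_k(n\sigma) \le (k-1)!!\,d^{K + 1/2 - k/4} \le (k-1)!!.
  \]

  Apply \cref{prop:cumulants} with $p = m_0/2$ and $\omega = \nu + n\sigma$, taking $\eta$ with $b\eta > 0$ and $\abs{\eta} = \min\{\eta_0, \abs{b}/(2B)\}$. Every $x \in \R^d$ satisfies $\int \abs{\ip{v,x}} \dd(\nu - n\sigma)(v) \le \Delta\norm{x}$, and the measures $\nu$ and $n\sigma$ have the same mass. Therefore
  \begin{align*}
    \Delta\sqrt{2d} \ge \Delta\,\E\norm{Y}
    &\ge b\eta\bigl(\gamma_m(\nu) - \gamma_m(n\sigma)\bigr) - B\eta^2\bigl(\gamma_{m_0}(\nu) + \gamma_{m_0}(n\sigma)\bigr) \\
    &\ge \tfrac12 b\eta\,\gamma_m(\nu) - O_K(1).
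  \end{align*}
  As $\gamma_m(\nu) \ge c\sqrt{nd/32}$ and $n$ is large, this gives $\Delta \ge c_K\sqrt n$.
\end{proof}

\section{Prescribing cumulants} \label{sec:cumulants}

In this section we prove \cref{prop:cumulants}. Fix $p$, $m$, and $T$ as in its statement, and set $L = (m+1)p$. All implied constants depend only on $p$ and $m$.

The random vector will be a polynomial in a Gaussian vector, with coefficients assembled from copies of $T$. A \emph{network} is a connected loopless multigraph with an ordered set of dangling edges, called \emph{legs}, in which every vertex has degree $m$. Its \emph{value} is the tensor, indexed by the legs, obtained by placing $T$ at every vertex and contracting along the edges. A network is \emph{admissible} if it is a single vertex, or if it arises from two admissible networks by joining one or more legs of the first to legs of the second, so that each keeps at least one leg. The legs may be listed in any order. By \cref{lem:contraction}, the value of an admissible network is flat.

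For $l \ge 2$, let $\cB_l$ be the closed convex hull of $0$, the values of admissible networks with $l$ legs, their negatives, and also $\pm I_d$ when $l = 2$. Let $\norm{\cdot}_*$ be the norm on the span of $\cB_l$ whose unit ball is $\cB_l$. This norm is invariant under permuting indices and submultiplicative under proper contractions, and $\norm{T}_* \le 1$.

The reason for working with networks is that a network with many legs can be cut into two large pieces.

\begin{lemma} \label{lem:splitting}
  If $W \in \cB_l$ and $L \le a \le l$, then $\int \norm{W[v^a]} \dd\omega(v) \le \gamma_{2p}(\omega)$ for every finite measure $\omega$ on $S^{d-1}$.
\end{lemma}

\begin{proof}
  We first show by induction that every connected induced subnetwork $G'$ of an admissible network $G$ is admissible, where the edges leaving $G'$ become legs. Suppose that $G$ arises by joining $G_1$ and $G_2$. The components of $G' \cap G_1$ and $G' \cap G_2$ are admissible by induction. Each of them has a leg that is still a leg of $G'$. Indeed, a component equal to $G_s$ has the leg kept in the join, and any other component of $G' \cap G_s$ has an edge to a vertex of $G_s$ outside $G'$. Joining the components one at a time, in an order that keeps the union connected, shows that $G'$ is admissible.

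  By convexity and continuity, we may assume that $W$ is the value of an admissible network. Mark its first $a$ legs, and choose a rooted spanning tree. Take a vertex, as far from the root as possible, whose subtree carries at least $p$ marked legs. This subtree carries at most $mp$ marked legs, so the rest of the tree carries at least $p$.

  The two parts induce admissible networks. Let $U$ and $U'$ be their values, with the marked legs listed first. Both are flat, and both have order greater than $p$ because some edge joins the two parts. By the Cauchy--Schwarz inequality,
  \[
    \norm{W[v^a]} \le \norm{U[v^p]}\,\norm{U'[v^p]}, \text{ for every } v \in S^{d-1},
  \]
  since contracting further indices with $v$ does not increase the norm. Now integrate and use \eqref{eq:square}.
\end{proof}

We recall some standard Gaussian calculus; see \cite[Chapter 2]{NP12}. Let $g$ be a standard Gaussian vector in $\R^d$. For a tensor $F$ of order $k$, let $H_k(F)$ be the multiple Wiener--It\^o integral of its symmetrization. Thus $H_k$ is linear, and for a unit vector $u$, $H_k(u^{\otimes k})$ is the $k$-th Hermite polynomial of $\ip{u,g}$. For $k \ge 1$, we have $\E H_k(F) = 0$ and $\E H_k(F)^2 \le k!\norm{F}^2$.

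For symmetric $F$ of order $k \ge 1$, write $H_{k-1}(F)$ for the random vector obtained by leaving one index free, so that $\nabla H_k(F) = kH_{k-1}(F)$. Define a linear operator $D$ on polynomials in $g$ by $D1 = 0$ and $DH_k(F) = H_{k-1}(F)$. For a polynomial $\Gamma$ and a smooth function $\varphi$ with polynomially bounded gradient, integration by parts gives
\begin{equation} \label{eq:parts}
  \E[\Gamma\varphi] = \E\Gamma\;\E\varphi + \E\ip{D\Gamma, \nabla\varphi}.
\end{equation}
For symmetric $F$ and $F'$ of orders $k, k' \ge 1$, the product formula gives
\begin{equation} \label{eq:product}
  \ip{DH_k(F), \nabla H_{k'}(F')} = k'\sum_{r=1}^{\min\{k,k'\}} (r-1)!\binom{k-1}{r-1}\binom{k'-1}{r-1} H_{k+k'-2r}(F \otimes_r F'),
\end{equation}
where $\otimes_r$ denotes contraction along $r$ indices.

Given a centered random vector $X$ that is polynomial in $g$, and given $v \in \R^d$, set
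\[
  \Gamma_1 = \ip{v,X} \quad\text{and}\quad \Gamma_{l+1} = \ip{D\Gamma_l, \nabla\Gamma_1}.
\]
These variables were introduced by Nourdin and Peccati \cite{NP10}, who showed that $(l-1)!\,\E\Gamma_l$ is the $l$-th cumulant of $\ip{v,X}$. The next lemma prescribes the first $L$ of them.

\begin{lemma} \label{lem:fixed}
  If $\abs{\eta}$ is sufficiently small in terms of $p$ and $m$, then there exists such a random vector $X$ for which, for every $v$,
  \[
    \E\Gamma_2 = \norm{v}^2, \quad \E\Gamma_m = \eta T[v^m], \quad \E\Gamma_l = 0 \text{ for all other } l \le L.
  \]
  Moreover, $\int \E\abs{\Gamma_{L+1}} \dd\omega(v) = O(\eta^2\gamma_{2p}(\omega))$ for every finite measure $\omega$ on $S^{d-1}$.
\end{lemma}

\begin{proof}
  Consider tuples $A = (A_2, \dots, A_L)$, where $A_q$ is a symmetric tensor in the span of $\cB_q$, with the norm $\norm{A}_* = \max_q \norm{A_q}_*$. We look for $X$ of the form
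  \[
    X = H_1(I_d) + \sum_{q=2}^L H_{q-1}(A_q), \quad\text{where } H_1(I_d) = g.
  \]
  By \eqref{eq:product} and induction, for $l \le L+1$ we have
  \[
    \Gamma_l = \sum_k H_k(W_{l,k}[v^l]).
  \]
  Here the sum has $O(1)$ terms, and $W_{l,k}$ is a linear combination, with $O(1)$ terms and coefficients, of tensors formed from $l$ factors among $I_d, A_2, \dots, A_L$ by successive contractions and permutations of indices. Every factor keeps the index reserved for $v$, so all these contractions are proper.

  Let $W'_{l,k}(A)$ be the sum of those terms that have degree at least $2$ in $A$. By submultiplicativity, if $\norm{A}_*, \norm{A'}_* \le \rho \le 1$, then
  \begin{equation} \label{eq:quadratic}
    \norm{W'_{l,k}(A)}_* = O(\rho^2) \quad\text{and}\quad \norm{W'_{l,k}(A) - W'_{l,k}(A')}_* = O(\rho\norm{A - A'}_*).
  \end{equation}

  The terms of degree $0$ and $1$ can be computed directly. In degree $0$, we have $\Gamma_1 = \ip{v,g}$, $\Gamma_2 = \norm{v}^2$, and $\Gamma_l = 0$ for $l \ge 3$. The part of $\Gamma_2$ of degree $1$ is $\sum_q qH_{q-2}(A_q[v^2])$. For $l \ge 2$, the part of $\Gamma_{l+1}$ of degree $1$ is obtained from that of $\Gamma_l$ by applying $\ip{D\,\cdot\,, v}$. Hence, for $l \ge 2$, the part of $\Gamma_l$ of degree $1$ is
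  \[
    \sum_{q=l}^L qH_{q-l}(A_q[v^l]).
  \]
  This has expectation $lA_l[v^l]$ for $l \le L$, and it vanishes for $l = L+1$.

  Let $Q_l(A)$ be the symmetrization of $W'_{l,0}(A)$. The required values of $\E\Gamma_l$ follow from the equations
  \[
    A_l = \frac{1}{l}\bigl(\mathbf{1}_{l=m}\,\eta T - Q_l(A)\bigr), \quad l = 2, \dots, L.
  \]
  By \eqref{eq:quadratic}, for small $\abs{\eta}$ the right hand side is a strict contraction of the ball $\norm{A}_* \le \abs{\eta}$ into itself. Take $A$ to be its fixed point. Then $\Gamma_{L+1} = \sum_k H_k(W'_{L+1,k}(A)[v^{L+1}])$, and so
  \[
    \E\abs{\Gamma_{L+1}} \le \sum_k \sqrt{k!}\,\norm{W'_{L+1,k}(A)[v^{L+1}]}.
  \]
  The last assertion now follows from \eqref{eq:quadratic} and \cref{lem:splitting}.
\end{proof}

To pass from cumulants to absolute moments, we derive a differential equation for the characteristic function, as in Tikhomirov's method \cite{T80}.

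\begin{proof}[Proof of \cref{prop:cumulants}]
  Take $X$ from \cref{lem:fixed} with $\abs{\eta} \le 1$, and let $Y = X + g'$, where $g'$ is an independent standard Gaussian vector. For a unit vector $v$, \eqref{eq:parts} gives $\E\ip{v,X}^2 = \E\Gamma_2 = 1$. Hence $\E\norm{Y}^2 = 2d$.

  Fix $v \in S^{d-1}$, and write $\tau = \eta T[v^m]$, $\zeta = \E\abs{\Gamma_{L+1}}$, and $\chi(t) = \E e^{\ii t\Gamma_1}$ for $t \ge 0$. By \eqref{eq:parts},
  \[
    \E[\Gamma_l e^{\ii t\Gamma_1}] = \chi(t)\,\E\Gamma_l + \ii t\,\E[\Gamma_{l+1}e^{\ii t\Gamma_1}].
  \]
  Using this $L$ times, we obtain $\chi'(t) = (-t + \ii^m\tau t^{m-1})\chi(t) + R(t)$ with $\abs{R(t)} \le \zeta t^L$. Therefore
  \[
    \chi(t) = e^{-t^2/2} + \int_0^t e^{(s^2-t^2)/2}\bigl(\ii^m\tau s^{m-1}\chi(s) + R(s)\bigr)\dd s.
  \]
  Since $\abs{\chi} \le 1$, this gives $\abs{\chi(t) - e^{-t^2/2}} \le \abs{\tau}t^m + \zeta t^{L+1}$. Substituting this estimate back into the integral, and using $\abs{\tau} \le 1$, we get
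  \[
    \abs*{\chi(t) - e^{-t^2/2}\left(1 + \frac{\ii^m\tau t^m}{m}\right)} \le \tau^2t^{2m} + \zeta\bigl(t^{L+1} + t^{L+m+1}\bigr).
  \]
  The identity $\abs{z} = \frac2\pi\int_0^\infty (1 - \cos tz)\,t^{-2}\dd t$ now yields
  \[
    \E\abs{\ip{v,Y}} = \frac2\pi\int_0^\infty \frac{1 - e^{-t^2/2}\operatorname{Re}\chi(t)}{t^2}\dd t = \frac{2}{\sqrt\pi} + b\tau + O(\tau^2 + \zeta),
  \]
  where $b = -\frac{2\ii^m}{\pi m}\int_0^\infty t^{m-2}e^{-t^2}\dd t$ is real and nonzero. Finally, $\tau^2 \le \eta^2\norm{T[v^p]}^2$. By \eqref{eq:square} and \cref{lem:fixed}, the integral of $\tau^2 + \zeta$ against $\omega$ is $O(\eta^2\gamma_{2p}(\omega))$.
\end{proof}

\section{Finding a flat tensor} \label{sec:tensor}

We turn to \cref{prop:tensor}, and keep its notation. Write $\nu = \sum_i \lambda_i\delta_{u_i}$, and ignore the indices with $\lambda_iu_i = 0$. Define
\[
  r_1(i) = \alpha \quad\text{and}\quad r_a(i) = \sum_j \lambda_j\abs{\ip{u_i,u_j}}^a \text{ for } a \ge 2.
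\]
The sequence $r_1(i), r_2(i), \dots$ is positive and nonincreasing. By H\"older's inequality, it is log-convex from $a = 2$ on. These numbers control all the flattenings that we need.

\begin{lemma} \label{lem:schur}
  For $a \ge 1$, the matrix $X_a$ with columns $\sqrt{\lambda_i/r_a(i)}\,u_i^{\otimes a}$ has operator norm at most $1$. Consequently, for $a, b \ge 1$ and matrices $M_i$ of a common size,
  \[
    \norm[\Big]{\sum_i \lambda_i\, u_i^{\otimes a}(u_i^{\otimes b})^\T \otimes M_i}_\op \le \max_i \sqrt{r_a(i)r_b(i)}\,\norm{M_i}_\op.
  \]
\end{lemma}

\begin{proof}
  For $a = 1$, the first assertion is a hypothesis of \cref{prop:tensor}. For $a \ge 2$, the arithmetic--geometric mean inequality gives
  \[
    \norm{X_ay}^2 \le \sum_{i,j}\abs{y_iy_j}\sqrt{\frac{\lambda_i\lambda_j}{r_a(i)r_a(j)}}\,\abs{\ip{u_i,u_j}}^a \le \sum_{i,j}y_i^2\frac{\lambda_j}{r_a(i)}\abs{\ip{u_i,u_j}}^a = \norm{y}^2.
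  \]
  The matrix in the second assertion equals $(X_a \otimes I)M(X_b \otimes I)^\T$, where $M$ is block diagonal with blocks $\sqrt{r_a(i)r_b(i)}\,M_i$.
\end{proof}

If the numbers $r_a(i)$ decay slowly, then a reweighted sum of the tensors $u_i^{\otimes m}$ is flat and does the job. If they decay quickly, then the unweighted sum has only a few large flattenings, and we repair these by projections.

\begin{proof}[Proof of \cref{prop:tensor}]
  Constants in this proof depend only on $m_0$. The \emph{weight} of a set of indices is the sum of the corresponding $\lambda_i$. Let $N_0$ be the set of $i$ with $\lambda_i \ge 1/8$ and $\norm{u_i}^2 \ge 1/8$. The other indices contribute at most $n/4$ to $\sum_i\lambda_i\norm{u_i}^2$, so $N_0$ has weight at least $n/4$.

  For $m \ge 4$ and $1 \le a \le m-1$, monotonicity and log-convexity give $r_a(i)r_{m-a}(i) \le \alpha r_{m-2}(i)$. By \cref{lem:schur}, the tensor $\sum_{i \in N_0}\lambda_i(\alpha r_{m-2}(i))^{-1/2}u_i^{\otimes m}$ is flat. Hence
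  \begin{equation} \label{eq:first-test}
    \gamma_m(\nu) \ge \frac{1}{\sqrt\alpha}\sum_{i \in N_0}\lambda_i\frac{r_m(i)}{\sqrt{r_{m-2}(i)}}, \text{ for every even } m \ge 4.
  \end{equation}
  Since $r_m(i) \ge 8^{-m-1}$ on $N_0$, this proves the proposition when $\alpha$ is bounded. From now on, $\alpha$ is sufficiently large.

  We may also assume that $\gamma_m(\nu) \le n/(8m_0\sqrt\alpha)$ for each of the $m_0$ values $m = m_0, m_0+2, \dots, 3m_0-2$. By \eqref{eq:first-test}, there is then a set $N \subseteq N_0$ of weight at least $n/8$ on which $r_m(i) \le \sqrt{r_{m-2}(i)}$ for all these $m$. Put $\theta = 1/(2m_0)$. For $i \in N$, we have $r_{m_0}(i) \le \alpha^{1/2}$ and $r_{3m_0-2}(i) \le \alpha^{2^{-m_0}}$. Using log-convexity between $2$ and $m_0$, and the inequality $2^{-m_0} \le \theta/4$, we conclude that
  \begin{equation} \label{eq:decay}
    r_a(i) \le \alpha^{1-\theta} \text{ for } a \ge 3, \qquad r_a(i) \le \alpha^{\theta/4} \text{ for } a \ge 3m_0, \qquad \text{whenever } i \in N.
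  \end{equation}

  Now fix $m = 12m_0$, and set
  \[
    T = \sum_{i \in N}\lambda_iu_i^{\otimes m} \quad\text{and}\quad \Phi = \sum_{i \in N}\lambda_iu_i^{\otimes2}(u_i^{\otimes2})^\T.
  \]
  Let $\Pi$ project $\R^d \otimes \R^d$ onto the span of the eigenvectors of $\Phi$ with eigenvalue greater than $\alpha^{1-\theta/4}$. For $i \in N$, the tensor $Z_i = \Pi u_i^{\otimes2}$ is symmetric, and
  \[
    \norm{Z_i}^2 \le \frac{\ip{u_i^{\otimes2}, \Phi u_i^{\otimes2}}}{\alpha^{1-\theta/4}} \le \frac{r_4(i)}{\alpha^{1-\theta/4}} \le \beta^2, \quad\text{where } \beta = \alpha^{-3\theta/8}.
  \]
  For each pair $e$ of the $m$ indices, let $T^e$ be the result of applying $\Pi$ to $T$ in the two indices of $e$. Define the symmetric tensor $T^\circ = T - \sum_e T^e$.

  \begin{claim} \label{claim:flat}
    We have $\norm{T - T^\circ} \le m^2\alpha^{-\theta/4}\sqrt n$, and $\norm{T^\circ_J}_\op \le m^2\sqrt\alpha$ whenever $2 \le \abs{J} \le m-2$.
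  \end{claim}
  \begin{proof}
    The first bound holds because
    \[
      \norm{T^e}^2 = \sum_{i,j \in N}\lambda_i\lambda_j\ip{Z_i,Z_j}\ip{u_i,u_j}^{m-2} \le \beta^2\alpha^{\theta/4}n = \alpha^{-\theta/2}n.
    \]
    For the second, we may assume that $\abs{J} \le m/2$. If $e \ne J$, apply \cref{lem:schur} with $a = \abs{J \setminus e} \ge 1$ and $b = m-2-a \ge 3m_0$. Here $M_i$ is $Z_i$, viewed as a row, a square matrix, or a column, for $i \in N$, and is zero otherwise. By \eqref{eq:decay}, we get $\norm{T^e_J}_\op \le \beta\alpha^{1/2+\theta/8} \le \sqrt\alpha$.

    If $\abs{J} \ge 3$, then \cref{lem:schur} and \eqref{eq:decay} also give $\norm{T_J}_\op \le \sqrt\alpha$. If $\abs{J} = 2$, write $T_J = VV'^\T$, where $V$ and $V'$ have columns $\sqrt{\lambda_i}u_i^{\otimes2}$ and $\sqrt{\lambda_i}u_i^{\otimes(m-2)}$ for $i \in N$. Since $VV^\T = \Phi$, we have $\norm{(I-\Pi)V}_\op^2 \le \alpha^{1-\theta/4}$, while $\norm{V'}_\op^2 \le \alpha^{\theta/4}$ by \cref{lem:schur}. Thus $\norm{(T-T^J)_J}_\op \le \sqrt\alpha$. In both cases the triangle inequality finishes the proof.
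  \end{proof}

  It remains to deal with the flattenings that isolate a single index. We do so by passing to a subspace of codimension at most $t_0 = \floor{n/(128\alpha)}$.

  \begin{claim} \label{claim:subspace}
    There is a constant $c_1 > 0$ such that for every orthogonal projection $P$ of $\R^d$ with $\dim\ker P \le t_0$, the tensor $S = P^{\otimes m}T^\circ$ satisfies
    \[
      \norm{S}^2 \ge c_1n \quad\text{and}\quad \int S[v^m]\dd\nu(v) \ge \frac{1}{16}\norm{S}^2.
    \]
  \end{claim}
  \begin{proof}
    We have $\sum_{i \in N}\lambda_i\norm{Pu_i}^2 \ge n/64 - t_0\alpha \ge n/128$. Write $z_{ij} = \ip{Pu_i,Pu_j}$. Since $m$ is even, keeping only the diagonal terms and using Jensen's inequality gives
    \begin{equation} \label{eq:diagonal}
      \norm{P^{\otimes m}T}^2 = \sum_{i,j \in N}\lambda_i\lambda_jz_{ij}^m \ge \frac18\sum_{i \in N}\lambda_i\norm{Pu_i}^{2m} \ge \frac{n}{8 \cdot 128^m}.
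    \end{equation}
    As $\alpha$ is large, \cref{claim:flat} shows that $\norm{S}$ is within a factor $2$ of $\norm{P^{\otimes m}T}$. This proves the first assertion.

    For the second, put $\delta = m^2\beta$. Every real $z$ satisfies $\delta z^{m-2} \le z^m + \delta^{m/2-1}z^2$, as is seen by comparing $z^2$ with $\delta$. Also $\sum_j\lambda_jz_{ij}^2 \le \alpha$ for every $i$. Hence
    \begin{align*}
      \int S[v^m]\dd\nu(v)
      &= \sum_{i \in N}\sum_j\lambda_i\lambda_j\left(z_{ij}^m - \binom m2\ip{Z_i,(Pu_j)^{\otimes2}}z_{ij}^{m-2}\right) \\
      &\ge \sum_{i \in N}\sum_j\lambda_i\lambda_j\left(z_{ij}^m - \frac\delta2z_{ij}^{m-2}\right)
      \ge \frac12\norm{P^{\otimes m}T}^2 - \frac12n\alpha\delta^{m/2-1}.
    \end{align*}
    Since $\frac{3\theta}{8}(\frac m2 - 1) = \frac{18m_0-3}{16m_0} > 1$, the quantity $\alpha\delta^{m/2-1}$ tends to $0$ as $\alpha \to \infty$. By \eqref{eq:diagonal}, the right hand side is at least $\norm{P^{\otimes m}T}^2/4 \ge \norm{S}^2/16$.
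  \end{proof}

  We choose the subspace greedily, starting from $P_0 = I_d$. For $t \le t_0$, let $S_t = P_t^{\otimes m}T^\circ$ and $\phi_t = \norm{S_t}^2$, and let $s_t$ be the operator norm of the flattening $(S_t)_{\{1\}}$. By \cref{claim:subspace}, $\phi_t \ge c_1n > 0$. Thus a top left singular unit vector $w_t$ of this flattening lies in the range of $P_t$, and we set $P_{t+1} = P_t - w_tw_t^\T$.

  Projecting the first index of $S_t$ away from $w_t$ lowers the squared norm by $s_t^2$, and projecting the other indices does not raise it. So $\phi_{t+1} \le \phi_t - s_t^2$ for $t < t_0$, which gives $s_t^2/\phi_t^2 \le 1/\phi_{t+1} - 1/\phi_t$. Together with $s_{t_0}^2 \le \phi_{t_0}$, this implies
  \[
    \sum_{t=0}^{t_0}\frac{s_t^2}{\phi_t^2} \le \frac{2}{\phi_{t_0}} \le \frac{2}{c_1n}.
  \]
  The sum has at least $n/(128\alpha)$ terms, so some $t$ satisfies $\phi_t/s_t \ge \sqrt{c_1}\,n/(16\sqrt\alpha)$. By symmetry and \cref{claim:flat}, the tensor $S_t/\max\{s_t, m^2\sqrt\alpha\}$ is flat. \Cref{claim:subspace} now gives
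  \[
    \gamma_m(\nu) \ge \frac{1}{16}\min\left\{\frac{\phi_t}{s_t}, \frac{\phi_t}{m^2\sqrt\alpha}\right\} \ge \frac{1}{16}\min\left\{\frac{\sqrt{c_1}}{16}, \frac{c_1}{m^2}\right\}\frac{n}{\sqrt\alpha}. \qedhere
  \]
\end{proof}

\section{Upper bounds} \label{sec:upper}

For $x \in S^{d-1}$, write $f_x(v) = \abs{\ip{v,x}}$. We begin with the routine estimate for random vectors.

\begin{proof}[Proof of \cref{prop:random}]
  Let $w_1, \dots, w_k$ be independent random unit vectors with arbitrary distributions, and let $\eps_1, \dots, \eps_k$ be independent uniform signs. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT91} give
  \begin{equation} \label{eq:random}
    \E\max_x\sum_i\bigl(f_x(w_i) - \E f_x(w_i)\bigr) \le 2\,\E\max_x\sum_i\eps_if_x(w_i) \le 2\,\E\norm[\Big]{\sum_i\eps_iw_i} \le 2\sqrt k.
  \end{equation}
  Take $k = n$ and the distribution $\sigma$, and apply \eqref{eq:dual}.
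\end{proof}

When $n$ is a large power of $d$, a small fraction of the vectors suffices to cancel the low-degree part of the sampling error made by the others.

\begin{proof}[Proof of \cref{thm:converse}]
  Let $0 < \delta < 1/2$. There is a degree $t$, depending only on $\delta$, such that $f_x$ is within $\delta/\sqrt d$ in $L_2(\sigma)$ of the space $\cP$ of polynomials of degree at most $t$. Indeed, for $d \ge 3$ the density of $\sqrt d\,\ip{v,x}$ is at most an absolute constant times the Gaussian density, and polynomials are dense in Gaussian $L_2$. For $d = 2$, use the Weierstrass theorem.

  Let $h \le d^{2t}$ be the dimension of $\cP \subseteq L_2(\sigma)$, let $\kappa$ be its reproducing kernel, and let $\Pi$ be the orthogonal projection onto it. By rotation invariance, $\kappa(v,v) = h$, so $\norm{\psi}_\infty \le \sqrt h\,\norm{\psi}_2$ on $\cP$. The functions $\rho_x = f_x - \Pi f_x$ have mean zero and satisfy
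  \[
    \norm{\rho_x}_2 \le \frac{\delta}{\sqrt d}, \quad \norm{\rho_x}_\infty \le 2\sqrt h, \quad \norm{\rho_x - \rho_y}_2 \le \frac{\norm{x-y}}{\sqrt d}, \quad \norm{\rho_x - \rho_y}_\infty \le 2\sqrt h\,\norm{x-y}.
  \]

  Set $k = \ceil{2h\sqrt n}$, which is less than $n$ for large $K$, and draw $v_1, \dots, v_{n-k}$ independently from $\sigma$. We use the following consequence of Bernstein's inequality \cite[Corollary 2.6]{BLM13}. For $M$ functions of mean zero, each with $L_2$-norm at most $s$ and supremum norm at most $a$, the expected maximum of the absolute values of their sample sums is $O(s\sqrt{n\log 2M} + a\log 2M)$. The sphere has a $2^{-l}\delta$-net of size at most $(3 \cdot 2^l/\delta)^d$ for each $l \ge 0$. Apply the estimate to $\rho_x$ on the first net, and to the differences $\rho_x - \rho_y$ between the points of each later net and their nearest points in the preceding one. Summing over $l$ yields
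  \begin{equation} \label{eq:chaining}
    \E\max_x\abs[\Big]{\sum_{i \le n-k}\rho_x(v_i)} = O\left(\delta\sqrt{n\log(1/\delta)} + d\sqrt h\log(1/\delta)\right).
  \end{equation}

  The polynomial $\psi = \sum_{i \le n-k}(\kappa(v_i,\cdot) - 1)$ has $\int\psi\dd\sigma = 0$ and $\E\norm{\psi}_2^2 \le nh$. By Markov's inequality, we can fix an outcome in which $\norm{\psi}_2 \le 2\sqrt{nh}$ and the maximum in \eqref{eq:chaining} is at most twice its expectation. Then $\norm{\psi}_\infty \le k$, so $1 - \psi/k$ is a probability density with respect to $\sigma$. Draw the remaining $k$ vectors from this density. By \eqref{eq:random}, some outcome satisfies, for every $x$,
  \[
    \sum_{i > n-k}f_x(v_i) \le k\mu_d - \int f_x\psi\dd\sigma + 2\sqrt k = n\mu_d - \sum_{i \le n-k}(\Pi f_x)(v_i) + 2\sqrt k.
  \]
  Adding the first $n-k$ terms and using \eqref{eq:dual}, we obtain
  \[
    C(\R^d,n) \le \mu_dn + O\left(\delta\sqrt{n\log(1/\delta)} + d\sqrt h\log(1/\delta) + \sqrt h\,n^{1/4}\right).
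  \]
  Choosing first $\delta$ small and then $K$ large makes the error term at most $\xi\sqrt n$.
\end{proof}

\section{Concluding remarks} \label{sec:discussion}

Orthogonal direct sums show that $C(\R^d,n)^2$ is subadditive in the pair $(d,n)$. Hence, for rational $\alpha \ge 1$, the limit
\[
  F(\alpha) = \lim_{d \to \infty}\frac{C(\R^d,\alpha d)^2}{d}
\]
exists along those $d$ for which $\alpha d$ is an integer. By \cite{JLP26}, $F(\alpha) = 2\alpha - 1$ for $\alpha \le 3/2$, while \eqref{eq:uniform} gives
\[
  F(\alpha) = \frac2\pi\alpha^2 + \Theta(\alpha^{3/2}).
\]
We do not know whether $(F(\alpha) - 2\alpha^2/\pi)/\alpha^{3/2}$ converges as $\alpha \to \infty$.

Our constants are far too small to produce exact values for $n > 3d/2$, and that part of the question in \cite{JLP26} is not settled here. For instance, hyperplane rounding and direct sums of the six-vector configuration in \cite[Section 4]{JLP26} give $2 + 4/\pi \le F(2) \le 10/3$. We expect the upper bound to be the truth.

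Finally, \cref{thm:converse} shows that the best constant $c_K$ in \cref{thm:main} tends to $0$ as $K \to \infty$. Our lower bound on it deteriorates very quickly, because it involves cumulants of order about $K^2$. It would be interesting to know whether $c_K$ decays only polynomially in $K$.

\end{document}
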